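\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{An elementary proof of the maximum principle\\
for combinatorial Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glickenstein proved that along the three-dimensional combinatorial Yamabe flow
the largest curvature cannot increase and the smallest cannot decrease, provided
that radii and curvatures are ordered alike in each tetrahedron. This article
deduces the theorem from Euler's formula for the area of a spherical triangle,
without computing the coefficients of the curvature evolution. The ordering is
needed only in tetrahedra where one ball is much smaller than the other three.
Long term existence follows under the same weaker hypothesis.
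\end{abstract}

\section{Introduction}

In \cite{G1} Glickenstein defined a flow of sphere packing metrics on
triangulated three-manifolds, using the scalar curvature of Cooper and Rivin
\cite{CR} and following the combinatorial Ricci flow of Chow and Luo \cite{CL}.
The curvature obeys a heat equation on the graph of edges, but some of the
weights can be negative. The main theorem of \cite{G2} states that a maximum
principle nevertheless holds under a monotonicity condition relating radii to
curvatures.

The proof in \cite{G2} starts from closed expressions for the partial
derivatives of a solid angle with respect to the radii. These are computed in
\cite{G1} by way of dihedral angles and volume. One then locates the negative
weights and, at a vertex of largest curvature, distinguishes three cases
according to their number. One case uses the Schl\"afli formula and the sign of
the diagonal derivative, and another uses a polynomial estimate against the
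Descartes quadratic. Later work treats the situations in which the relevant
weights are nonnegative, again through explicit derivatives: see Ge and Hua
\cite{GH} for the smallest ball of a hyperbolic tetrahedron, and Ji \cite{Ji} for
tetrahedra in which each reciprocal radius is at most the sum of the other three.
We know of no second proof of the theorem itself.

In this paper we keep Glickenstein's plan of working in one tetrahedron at a
time, but we do not compute or compare weights. At a vertex of extreme curvature
the three face angles all move in the same direction. By Euler's formula the
solid angle moves with them, unless one of the other three balls is very small.
In that case the same formula writes $\sin^2(\alpha/2)$, where $\alpha$ is the
solid angle, as a product of three factors, each of which visibly moves the right
way. The whole proof is contained in Sections \ref{sec:angle}--\ref{sec:proof},
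and the only results it quotes are Euler's formula and the half-angle formula of
plane trigonometry.

\section{Combinatorial Yamabe flow}

We use the notation of \cite{G2}. Let $\mathcal S$ be a finite three-dimensional
complex with vertex set $\mathcal S_0$ and set of tetrahedra $\mathcal S_3$. A
\emph{metric structure} assigns a radius $r_i>0$ to each vertex, in such a way
that the edge lengths $r_i+r_j$ make each member of $\mathcal S_3$ a
nondegenerate Euclidean tetrahedron. Write $\alpha_{ijk\ell}\in(0,2\pi)$ for the
solid angle of $\{i,j,k,\ell\}$ at $i$. The curvature and the flow are
\[
K_i=4\pi-\sum_{\{i,j,k,\ell\}\in\mathcal S_3}\alpha_{ijk\ell},
\qquad\qquad \frac{dr_i}{dt}=-K_ir_i .
\]
In the terminology of \cite{G2}, the flow is \emph{parabolic-like for $K$} if
$dK_M/dt\le0$ at each vertex $M$ of largest curvature and $dK_m/dt\ge0$ at each
vertex $m$ of smallest curvature.

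Put $s_i=1/r_i$. We call $i$ \emph{small} in the tetrahedron $\{i,j,k,\ell\}$ if
\[
s_i>s_j+s_k+s_\ell .
\]
The radius of a small vertex is strictly less than the other three, so a
tetrahedron has at most one small vertex.

\section{Variation of a solid angle}\label{sec:angle}

Fix a nondegenerate tetrahedron $\{0,1,2,3\}$ and let $\alpha=\alpha_{0123}$. If
$\gamma_{ijk}$ is the angle at $i$ of the face $\{i,j,k\}$, the half-angle formula
for a plane triangle reads
\begin{equation}\label{half}
\sin^2\frac{\gamma_{ijk}}2=\frac{r_j}{r_i+r_j}\cdot\frac{r_k}{r_i+r_k}.
\end{equation}
Let $x_1,x_2,x_3\in(0,1)$ be the values of $\sin^2(\gamma/2)$ for
$\gamma=\gamma_{023},\gamma_{013},\gamma_{012}$ respectively. Thus
\begin{equation}\label{x}
x_1=u_2u_3,\quad x_2=u_1u_3,\quad x_3=u_1u_2,
\qquad\text{where}\quad u_j=\frac{1}{1+s_j/s_0}.
\end{equation}
With $p=u_1u_2u_3/s_0>0$ we get
\begin{align}
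x_1-x_2-x_3&=u_1u_2u_3\Bigl(\frac1{u_1}-\frac1{u_2}-\frac1{u_3}\Bigr)
=p\,(s_1-s_0-s_2-s_3),\label{lin}\\
x_2x_3(1-x_1)&=(u_1u_2u_3)^2\Bigl(\frac1{u_2u_3}-1\Bigr)
=p^2\,(s_0s_2+s_0s_3+s_2s_3).\label{quad}
\end{align}
In particular, the vertex $1$ is small exactly when $x_1>x_2+x_3$, and similarly
for $2$ and $3$.

Euler's formula \cite[\S1]{E} says that a triangle on the unit sphere with sides
$a,b,c$ and area $E$ satisfies
\[
\cos\frac E2=\frac{1+\cos a+\cos b+\cos c}{4\cos\frac a2\cos\frac b2\cos\frac c2}.
\]
Since $\alpha$ is the area of the spherical triangle with sides
$\gamma_{023},\gamma_{013},\gamma_{012}$, this gives
\begin{equation}\label{euler}
\cos\frac\alpha2=\frac{2-x_1-x_2-x_3}{2\sqrt\Pi},
\qquad \Pi=(1-x_1)(1-x_2)(1-x_3).
\end{equation}

\begin{lem}\label{lem:formulas}
We have
\begin{align}
\frac{\partial}{\partial x_1}\cos\frac\alpha2
&=\frac{x_1-x_2-x_3}{4(1-x_1)\sqrt\Pi},\label{der}\\
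\sin^2\frac\alpha2&=\frac{x_2}{1-x_2}\cdot\frac{x_3}{1-x_3}\cdot(1-D),
\qquad\text{where}\quad
D=\frac{(s_1-s_0-s_2-s_3)^2}{4(s_0s_2+s_0s_3+s_2s_3)}.\label{prod}
\end{align}
\end{lem}

\begin{proof}
Differentiating \eqref{euler} gives \eqref{der}. Next put $v=1-x_1$ and
$w=1-x_2-x_3$, so that $\Pi=v(w+x_2x_3)$. Then by \eqref{euler},
\[
4\Pi\sin^2\frac\alpha2=4v(w+x_2x_3)-(v+w)^2
=4x_2x_3(1-x_1)-(x_1-x_2-x_3)^2 .
\]
By \eqref{lin} and \eqref{quad} the right side is $4x_2x_3(1-x_1)(1-D)$.
\end{proof}

Now let the radii vary, and define $f_0,\dots,f_3$ at a given instant by
$dr_i/dt=-f_ir_i$. Then
\begin{equation}\label{ratio}
\frac{d}{dt}\,\frac{s_j}{s_i}=(f_j-f_i)\,\frac{s_j}{s_i}.
\end{equation}

\begin{lem}\label{lem:D}
If $1$ is small and $f_1=\min f$, then $dD/dt\le0$.
\end{lem}

\begin{proof}
In terms of the ratios $b_j=s_j/s_1$,
\[
D=\frac{(1-b_0-b_2-b_3)^2}{4(b_0b_2+b_0b_3+b_2b_3)} .
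\]
Since $b_0+b_2+b_3<1$, this is a decreasing function of each $b_j$. By
\eqref{ratio}, $db_j/dt\ge0$.
\end{proof}

\begin{prop}\label{prop:sign}
\textup{(a)} Suppose that none of $1,2,3$ is small. Then $d\alpha/dt\ge0$ if
$f_0=\max f$, and $d\alpha/dt\le0$ if $f_0=\min f$.

\textup{(b)} Suppose that $1$ is small and $f_1=\min f$. Then $d\alpha/dt\ge0$ if
$f_0=\max f$.
\end{prop}

\begin{proof}
By \eqref{x} and \eqref{ratio}, the three derivatives $dx_j/dt$ are nonnegative if
$f_0=\max f$ and nonpositive if $f_0=\min f$.

(a) By \eqref{lin}, \eqref{der} and symmetry,
$\partial\cos(\alpha/2)/\partial x_j\le0$ for $j=1,2,3$. As $0<\alpha<2\pi$, this
means $\partial\alpha/\partial x_j\ge0$, and the chain rule gives both claims.

(b) The three factors in \eqref{prod} are positive, since the first two and the
product are. Each has nonnegative time derivative, the third by Lemma
\ref{lem:D}. Hence so does $\sin^2(\alpha/2)$. Finally $x_1+x_2+x_3<2x_1<2$, so
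$\alpha<\pi$ by \eqref{euler}. Therefore $d\alpha/dt\ge0$.
\end{proof}

\section{Monotonicity}

The hypothesis in \cite{G2} is the \emph{monotonicity condition}: for any two
vertices $i,j$ of a tetrahedron,
\begin{equation}\label{MC}
r_i\le r_j\iff K_i\le K_j. \tag{MC}
\end{equation}
Negating both sides shows that $r_i<r_j$ implies $K_i<K_j$. Hence \eqref{MC}
implies the following \emph{weak monotonicity condition}, which is all that we
shall use:
\begin{equation}\label{WMC}
\text{if $i$ is small in $\{i,j,k,\ell\}\in\mathcal S_3$, then }
K_i<\min\{K_j,K_k,K_\ell\}. \tag{WMC}
\end{equation}

\section{Proof of the maximum principle}\label{sec:proof}

Consider a solution of the flow at a time when \eqref{WMC} holds. We apply
Proposition \ref{prop:sign} with $f=K$.

Let $m$ be a vertex of smallest curvature, and take any tetrahedron containing it.
By \eqref{WMC} none of the other three vertices is small. Part (a) shows that the
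solid angle at $m$ has nonpositive derivative.

Let $M$ be a vertex of largest curvature, and take any tetrahedron containing it.
If none of the other three vertices is small, part (a) applies. If one of them is
small, then by \eqref{WMC} it has the least curvature in the tetrahedron, and part
(b) applies. Either way the solid angle at $M$ has nonnegative derivative.

Summing over the tetrahedra at $m$ and at $M$, we obtain the main theorem of
\cite{G2}, with a weaker hypothesis.

\begin{thm}\label{thm:main}
Let $r(t)$ solve the combinatorial Yamabe flow. At any time when \eqref{WMC}
holds, and in particular at any time when \eqref{MC} holds,
\[
\frac{dK_m}{dt}\ge0\qquad\text{and}\qquad\frac{dK_M}{dt}\le0
\]
for every vertex $m$ of smallest curvature and every vertex $M$ of largest
curvature. That is, the flow is parabolic-like for $K$.
\end{thm}

The corollaries drawn in \cite{G2} follow.

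\begin{cor}
If \eqref{WMC} holds on $[0,T)$, then $\max_iK_i$ is nonincreasing and $\min_iK_i$
is nondecreasing there. In particular, nonnegative curvature and nonpositive
curvature are each preserved.
\end{cor}

\begin{proof}
The function $\max_iK_i$ is continuous. Its right derivative is the largest
$dK_M/dt$ over the maximizing vertices $M$, and so is nonpositive. The minimum is
treated in the same way.
\end{proof}

\begin{cor}
Every solution on the double tetrahedron or on the boundary of a $4$-simplex
satisfies the conclusion of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
All metric structures on these complexes satisfy \eqref{MC}. This is shown in
\cite{G2}, and Appendix A derives it from Section \ref{sec:angle}.
\end{proof}

\section{Long term existence}

The quantity $D$ also keeps the tetrahedra from collapsing. We use the standard
criterion \cite{CR,G1} that four positive radii determine a nondegenerate
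tetrahedron if and only if $Q=S^2-2\sum s_i^2>0$, where $S=s_0+s_1+s_2+s_3$.
Expanding shows that
\begin{equation}\label{Q}
Q=\sum_{i=0}^3s_i(S-2s_i)=4(s_0s_2+s_0s_3+s_2s_3)(1-D).
\end{equation}

\begin{prop}
If a solution satisfies \eqref{WMC} throughout its maximal interval of existence
$[0,T)$, then $T=\infty$.
\end{prop}

\begin{proof}
Suppose $T<\infty$. Solid angles are bounded, hence so is $d(\log r_i)/dt=-K_i$,
and each $r_i$ has a positive finite limit $r_i(T)$. Consider a tetrahedron
$\{0,1,2,3\}$ with these limiting radii. If it has no small vertex, the numbers
$S-2s_i$ are nonnegative with sum $2S$, so $Q(T)>0$. If, say, $1$ is small, then
it is small on some interval $[T-\varepsilon,T]$. By \eqref{WMC} and Lemma
\ref{lem:D}, $D(T)\le D(T-\varepsilon)<1$, and again $Q(T)>0$. Thus $r(T)$ is a
metric structure and the solution continues past $T$, a contradiction.
\end{proof}

\section{Further remarks}

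The two cases of Proposition \ref{prop:sign} have a geometric meaning. The numbers
$2\sqrt{x_j}$ are the chords of the spherical triangle at $0$, and case (b) occurs
when the plane triangle of chords is obtuse. By \eqref{der}, lengthening the
longest side then reduces the area. This accounts for the negative weights in
\cite{G2}. Formula \eqref{prod} avoids them because the longest side enters only
through $D$.

The ingredients have appeared before in other roles. Formula \eqref{prod} is a
rearrangement of Cagnoli's classical expression for the sine of half the area of a
spherical triangle; see \cite{FF}. The quantity $s_j+s_k+s_\ell-s_i$ occurs in
\cite{G1}, where its sign tells on which side of the face $\{j,k,\ell\}$ the center
of the sphere tangent to the six edges lies. The absence of small vertices is the
first strong nondegeneracy condition of \cite{Ji}. The degenerate region on which
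$1$ is small and $D\ge1$ is the one used to extend solid angles in \cite{Xu,GJS}.
What we add is the observation that the factors of \eqref{prod} are separately
monotone under the flow.

Condition \eqref{WMC} is strictly weaker than \eqref{MC}. When all radii are equal
it holds on every complex, whereas \eqref{MC} fails as soon as two adjacent
vertices lie in different numbers of tetrahedra. We make no claim that \eqref{WMC}
is preserved by the flow.

\section*{Appendix A}

Here we check \eqref{MC} for the two examples of \cite{G2}. Theorem
\ref{thm:main} does not depend on this appendix. The following two comparisons are
due to Glickenstein, as is the use of the concavity of $Q$ in the second.

\begin{lem}\label{lem:compare}
\textup{(a)} If $r_0>r_3$, then $\alpha_{0123}<\alpha_{3120}$.

\textup{(b)} For fixed $r_1,r_2,r_3$, the angle $\alpha_{0123}$ is a nonincreasing
function of $r_0$.
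\end{lem}

\begin{proof}
(a) Since $D$ is symmetric in $s_0$ and $s_3$, formula \eqref{prod} at the vertices
$0$ and $3$ gives
\[
\frac{\sin(\alpha_{0123}/2)}{\sin(\alpha_{3120}/2)}
=\frac{\tan(\gamma_{013}/2)}{\tan(\gamma_{310}/2)}\cdot
\frac{\tan(\gamma_{012}/2)}{\tan(\gamma_{312}/2)} .
\]
Both quotients on the right are less than $1$ by \eqref{half}. Also $u_3<1/2$, so
$x_1,x_2<1/2$, and $\alpha_{0123}<\pi$ by \eqref{euler}. The claim follows.

(b) Since $Q$ is a concave function of $s_0$, the admissible values of $r_0$ form
an interval. On it, Proposition \ref{prop:sign} with $f=(1,0,0,0)$ gives
$-r_0\,\partial\alpha_{0123}/\partial r_0\ge0$.
\end{proof}

On both complexes $r_i=r_j$ gives $K_i=K_j$ by symmetry, so let $r_i<r_j$. By (a),
each tetrahedron containing $i$ and $j$ has the larger solid angle at $i$. For the
double tetrahedron this proves $K_i<K_j$. In the boundary of a $4$-simplex two
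tetrahedra remain, namely $\{i,k,\ell,n\}$ and $\{j,k,\ell,n\}$. By (b),
$\alpha_{ik\ell n}\ge\alpha_{jk\ell n}$, and again $K_i<K_j$.

\end{document}
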